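# Conserved quantities of planar graph combinatorics via a single eigenvector

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Di Francesco and Guitter on the recursion for geodesic distances in planar graphs with even valences. The theorem states that certain explicit combinations of random walk generating functions do not depend on the distance, and that they count graphs with prescribed numbers of legs. We show that the generating series of these combinations is an eigenvalue of a triangular matrix. The distance only selects the component of the eigenvector on which this eigenvalue is read. One of the components yields Tutte's equation, which gives the graph interpretation. The proof needs no heaps, no inversion formula and no coding of graphs by trees or slices. The symmetric and compacted conserved quantities and the case of arbitrary valences are also treated.

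## 1. Introduction

The generating functions $R_n$ for planar graphs with two legs at geodesic distance at most $n$ obey a non-linear recursion in $n$, known as the master equation [1]. Di Francesco and Guitter [2] made its integrability explicit by exhibiting quantities $\Gamma_{2i}(n)$, $i\ge 1$, built from weighted random walks. Their main theorem says that $\Gamma_{2i}(n)$ is independent of $n$ and equals the generating function $G_{2i}$ for planar graphs with $2i$ legs.

We know of two approaches to this theorem. In Ref. [2], walks are mapped to heaps of dimers, and a cancellation argument gives an inversion relation between walks and hard dimers. The conservation is then proved by induction from the inverted formulas, and the values are obtained from the bijection with blossom trees. Later, Bouttier and Guitter [3, Sect. 3.3] gave a bijective proof, valid for arbitrary valences (see also [4, Sect. 3.1]). It relies on the coding of pointed maps by mobiles or slices, together with a second decomposition for maps opened along a suitably chosen edge. This explains each term of $\Gamma_{2i}(n)$, for the particular solution of the master equation which counts graphs.

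Here we derive the theorem from one principle: a matrix which commutes with the transfer matrix of the walks preserves its one-dimensional eigenspaces. This principle is classical in the theory of commuting differential and difference operators [5,6]. For planar maps, Bergère, Eynard, Guitter and Oukassi [7] showed that the recursion makes two matrices commute up to a boundary term, and used common eigenvectors to obtain determinant formulas for $R_n$. The commutation in Sect. 4.2 below is a version of theirs. What appears to be new is the observation that *the $\Gamma_{2i}(n)$ are exactly the coefficients of the eigenvalue, read at height $n-2$*, and the resulting proof of both parts of the theorem.

Section 2 fixes the notation and recalls the master equation. Section 3 lists the elementary properties of walks that we need. The conservation is proved in Section 4, and the constant values are identified in Section 5. Section 6, which is not needed for the main theorem, deals with the two other families of conserved quantities of Ref. [2] and with odd valences. Section 7 concludes.

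## 2. The master equation

Consider walks on $\mathbb Z$ with steps $\pm1$, where an ascent has weight $1$ and a descent $a\to a-1$ has weight $R_a$. Their transfer matrix is
$$
Q|a\rangle=|a+1\rangle+R_a|a-1\rangle .\tag{2.1}
$$
For any matrix $X$ we write $X_{a,b}=\langle b|X|a\rangle$, so that $Z_{a,b}(k)=(Q^k)_{a,b}$ counts walks of $k$ steps from $a$ to $b$. Set
$$
V'=\sum_{k\ge1}g_k\,Q^{2k-1},\qquad W=Q-V' .\tag{2.2}
$$
The weights may be formal power series in the $g_k$'s. They may also lie in any commutative ring, if only finitely many $g_k$'s are non-zero. Both $V'_{a,b}$ and $W_{a,b}$ vanish when $a-b$ is even.

The master equation is $R_n=1+V'_{n,n-1}$ for $n\geq 0$, that is
$$
\boxed{\,W_{n,n-1}=1\qquad(n\ge0)\,}\tag{2.3}
$$
If we impose $R_a=0$ for $a<0$, it determines the $R_n$'s order by order in the $g_k$'s. We call this the *graph solution*. By Ref. [1], $R_n$ then counts planar graphs with two legs at distance at most $n$, with weight $g_k$ per $2k$-valent vertex. Our proofs use only Eq. (2.3), and not this interpretation. Until Section 5, the $R_a$'s with $a<0$ are arbitrary.

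## 3. Random walks and an eigenvector

In this section the weights $R_a$ need not satisfy any equation.

### 3.1. Commutation relation

The equality $(XQ)_{a,b}=(QX)_{a,b}$ reads
$$
X_{a+1,b}+R_aX_{a-1,b}=X_{a,b-1}+R_{b+1}X_{a,b+1}.\tag{3.1}
$$
It holds for every power of $Q$, hence for $X=W$.

### 3.2. Positive walks

Let $Z^+_{a,b}(k)$ count the walks of $k$ steps from $a$ to $b$ which never go below $a$. With a formal variable $t$, define
$$
\psi_{-2}=1,\qquad \psi_b=\sum_{k\ge0}Z^+_{-1,b}(k)\,t^{k+1}\quad(b\ge-1).\tag{3.2}
$$
Thus $\psi_b$ counts the walks from $-2$ to $b$ which stay strictly above $-2$ after their starting point, with an extra weight $t$ per step. In particular $\psi_b=t^{b+2}(1+O(t))$.

We use two standard decompositions of such walks (see for instance [8]). Cutting at the last visit to height $b$ gives
$$
\psi_a=t\,\psi_b\sum_{k\ge0}Z^+_{b+1,a}(k)\,t^k\qquad(a>b\ge-2).\tag{3.3}
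$$
Removing the last step gives
$$
\psi_b=t\,(\psi_{b-1}+R_{b+1}\psi_{b+1})\qquad(b\ge-1).\tag{3.4}
$$
This is the eigenvector equation $Q\psi=t^{-1}\psi$ at heights $b\ge -1$.

*Any solution $(u_b)_{b\ge-2}$ of Eq. (3.4) in power series of $t$ satisfies*
$$
u_b=u_{-2}\,\psi_b .\tag{3.5}
$$
Indeed, the differences $u_b-u_{-2}\psi_b$ obey Eq. (3.4) and vanish at $b=-2$. If they are all divisible by $t^k$, Eq. (3.4) shows that they are all divisible by $t^{k+1}$. Hence they are zero.

## 4. Conserved quantities

### 4.1. Definition and statement

The quantities of Ref. [2] are, for $i,n\ge0$,
$$
\boxed{\,\Gamma_{2i}(n)=Z^+_{n-1,n-1}(2i)-\sum_{j=1}^{i}Z^+_{n-1,n-1+2j}(2i)\,V'_{n+2j-1,n-2}\,}\tag{4.1}
$$
In Ref. [2], the first term carries a factor $W_{n-1,n-2}+\delta_{n,0}$. This factor is $1$, by Eq. (2.3) for $n\ge1$ and by the convention $R_{-1}=0$ made there for $n=0$.

The first part of the theorem is the following statement. *For any solution of the master equation (2.3),*
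$$
\boxed{\,\Gamma_{2i}(n)=\Gamma_{2i}(0)\qquad(i,n\ge0)\,}\tag{4.2}
$$

To write Eq. (4.1) compactly, introduce the triangular matrix $P$ with entries
$$
P_{a,b}=\begin{cases}0&a\le b,\\ 1&a=b+1,\\ -V'_{a,b}&a\ge b+2.\end{cases}\tag{4.3}
$$
Then
$$
\Gamma(n;t)\equiv\sum_{i\ge0}\Gamma_{2i}(n)\,t^{2i}=\sum_{a\ge n-1}\ \sum_{k\ge0}Z^+_{n-1,a}(k)\,t^k\,P_{a,n-2},\tag{4.4}
$$
since the terms with odd $k$ vanish by parity.

### 4.2. Proof of the conservation

Let $\phi=P\psi$. By Eqs. (3.3) and (4.4), its components are
$$
\phi_b\equiv\sum_{a>b}\psi_a\,P_{a,b}=t\,\psi_b\,\Gamma(b+2;t)\qquad(b\ge-2),\tag{4.5}
$$
where the sum is finite at each order in $t$. We must therefore show that $\phi$ is proportional to $\psi$.

First, we have
$$
P_{c,d}=W_{c,d}\qquad\text{whenever } c\ge d \text{ and } c+d\ge-2 .\tag{4.6}
$$
Both sides vanish for $c=d$, the case $c=d+1$ is the master equation, and the case $c\ge d+2$ is the definition of $P$.

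It follows that $X=P$ satisfies the commutation relation (3.1) for all $a\ge b\ge-1$. For $a=b$ the relation reads $1=1$. For $a>b$, its four entries coincide with those of $W$ by Eq. (4.6).

Hence, for $b\ge-1$,
$$
\begin{aligned}
t\,(\phi_{b-1}+R_{b+1}\phi_{b+1})
&=t\sum_{a\ge b}\psi_a\,(P_{a,b-1}+R_{b+1}P_{a,b+1})\\
&=t\sum_{a\ge b}\psi_a\,(P_{a+1,b}+R_aP_{a-1,b})\\
&=\sum_{a>b}t\,(\psi_{a-1}+R_{a+1}\psi_{a+1})\,P_{a,b}\;=\;\phi_b ,
\end{aligned}\tag{4.7}
$$
where the last line uses a shift of the summation index and then Eq. (3.4). So $\phi$ also solves Eq. (3.4), and Eq. (3.5) gives $\phi_b=\phi_{-2}\psi_b$. By Eq. (4.5), this reads
$$
t\,\psi_b\,\Gamma(b+2;t)=t\,\psi_b\,\Gamma(0;t)\qquad(b\ge-2).\tag{4.8}
$$
We may cancel the factor $t\psi_b=t^{b+3}(1+O(t))$, and Eq. (4.2) is proved.

## 5. Graph interpretation

### 5.1. Multi-point functions and Tutte's equation

A *$2i$-leg diagram* is a graph drawn without crossings in a disk, considered up to deformation. It has $2i$ univalent vertices on the boundary circle, called legs and labeled $1,\dots,2i$ counterclockwise. Its other vertices are interior and have even valences. It may be disconnected, but each component must contain a leg. Let $G_{2i}$ count these diagrams with weight $g_k$ per $2k$-valent vertex, so that $G_0=1$.

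The second part of the theorem is the following statement. *For the graph solution,*
$$
\boxed{\,\Gamma_{2i}(n)=G_{2i}\qquad(i,n\ge0)\,}\tag{5.1}
$$

All we need to know about diagrams is Tutte's equation [9], also called the loop equation:
$$
G_{2i+2}=\sum_{k\ge1}g_k\,G_{2i+2k}+\sum_{j=0}^{i}G_{2j}\,G_{2i-2j}\qquad(i\ge0).\tag{5.2}
$$
To obtain it, follow the edge which starts at leg $1$. If it ends at a $2k$-valent vertex, pull this vertex along the edge to the boundary and split it into $2k-1$ legs, which replace leg $1$. If it ends at another leg, it separates two diagrams. Each of them has an even number of legs, since the valences of a graph have an even sum. Both operations are reversible, which proves Eq. (5.2).

Together with $G_0=1$, Eq. (5.2) has only one solution in power series of the $g_k$'s. Indeed, it fixes each coefficient by induction on the total degree in the $g_k$'s and, at fixed degree, on $i$.

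### 5.2. Values of the conserved quantities

For the graph solution we have $R_{-1}=0$, so any walk containing a step $-1\to-2$ has weight zero. Hence $V'_{2j-1,-2}=0$ for $j\geq1$, and $Z^+_{-1,a}(k)=Z_{-1,a}(k)$ for all $a$. By Eq. (4.1) at $n=0$, the constant value of $\Gamma_{2i}(n)$ is therefore
$$
M_{2i}\equiv Z_{-1,-1}(2i)=(Q^{2i})_{-1,-1}.\tag{5.3}
$$

Let $M(t)=\sum_i M_{2i}t^{2i}$, and consider Eq. (4.5) at $b=-1$. On its right-hand side, $\psi_{-1}=tM(t)$ and $\Gamma(1;t)=M(t)$. In its sum, Eq. (4.6) gives $P_{a,-1}=W_{a,-1}$ for all $a\ge-1$. We get
$$
\sum_{\ell\ge0}t^{\ell+1}\,(WQ^\ell)_{-1,-1}=t^2M(t)^2 .\tag{5.4}
$$
By Eq. (2.2), the coefficient of $t^{2i+2}$ in this identity is
$$
M_{2i+2}-\sum_{k\ge1}g_k\,M_{2i+2k}=\sum_{j=0}^{i}M_{2j}\,M_{2i-2j}.\tag{5.5}
$$
This is Tutte's equation. Since $M_0=1$, we conclude that $M_{2i}=G_{2i}$. This proves Eq. (5.1) and completes the proof of the theorem.

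As an example, for tetravalent graphs and $i=1$, Eq. (5.1) reads $R_n-g_2R_{n-1}R_nR_{n+1}=R_0=G_2$.

Note that we have gone from the master equation to the loop equation. The opposite passage was recently carried out by Qu [10], using the orthogonal polynomials of the planar eigenvalue density.

## 6. Discussion

### 6.1. Symmetric conserved quantities

A second family, invariant under $R_{n-j}\leftrightarrow R_{n+j}$, is given in Ref. [2, Sect. 6.1], where it requires a further inversion formula. For fixed $i\ge1$ it reads, in our notation,
$$
\begin{aligned}
\tilde\Gamma_{2i}(n)&=\sum_{j\ge0}T_j(n)\,W_{n+j,n-j-1},\\
T_j(n)&=Z_{n-j,n+j-1}(2i-1)-R_{n-j-1}R_{n+j+1}\,Z_{n-j-2,n+j+1}(2i-1),
\end{aligned}\tag{6.1}
$$
with $T_j(n)=0$ for $j>i$. We claim that, for arbitrary weights $R_a$ and all $n\in\mathbb Z$,
$$
\boxed{\,\tilde\Gamma_{2i}(n+1)-\tilde\Gamma_{2i}(n)=Z_{n,n}(2i)\,\big(W_{n+1,n}-W_{n,n-1}\big)\,}\tag{6.2}
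$$

To prove this, set $C_j=Z_{n-j,n+j}(2i)$. Expand $C_j$ on its last step and $C_{j+1}$ on its first step, and then the other way round. This gives respectively
$$
T_j(n)=C_j-R_{n+j+1}C_{j+1},\qquad T_j(n+1)=C_j-R_{n-j}C_{j+1}.\tag{6.3}
$$
In the left-hand side of Eq. (6.2), the coefficient of $C_j$ for $j\ge1$ is then
$$
W_{n+j+1,n-j}+R_{n+j}W_{n+j-1,n-j}-W_{n+j,n-j-1}-R_{n-j+1}W_{n+j,n-j+1},
$$
which vanishes by Eq. (3.1). The term in $C_0$ is the right-hand side of Eq. (6.2), as claimed.

Under the master equation, $\tilde\Gamma_{2i}(n)$ is therefore constant for $n\ge0$. For the graph solution, only $j=0$ contributes to Eq. (6.1) at $n=0$. The constant is thus $Z_{0,-1}(2i-1)=Z_{-1,-1}(2i)=G_{2i}$.

### 6.2. Compacted conserved quantities

The third family of Ref. [2] is defined by the first line of
$$
\begin{aligned}
\Theta_{2i}(n)&=\tilde\Gamma_{2i}(n)+(1-W_{n,n-1})\,Z_{n-1,n-1}(2i)\\
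&=\tilde\Gamma_{2i}(n-1)+(1-W_{n-1,n-2})\,Z_{n-1,n-1}(2i).
\end{aligned}\tag{6.4}
$$
The second line follows from Eq. (6.2). Under the master equation, $\Theta_{2i}(n)=\tilde\Gamma_{2i}(n)$ for $n\geq0$, so these quantities are conserved and have the same values. Their interest is that they involve fewer variables.

To see this, assume $g_k=0$ for $k>m$ and $1\le i\le m-1$, and treat the $R_a$'s as independent variables. A walk of $k$ steps from $a$ to $b$ involves only those $R_c$ with $a+b-k<2c\le a+b+k$. By Eqs. (6.1) and (6.3), where $C_{j+1}=0$ for $j\ge i$, the first line of Eq. (6.4) involves only indices in $[n-m+1,\,n+m-1]$. Likewise, the second line involves only indices in $[n-m,\,n+m-2]$. Hence $\Theta_{2i}(n)$ depends only on the $2m-2$ variables $R_{n-m+1},\dots,R_{n+m-2}$.

### 6.3. Arbitrary valences

To allow odd valences, add a term $S_a|a\rangle$ to Eq. (2.1), so that walks may also take level steps. Set $V'=\sum_{k\ge1}g_kQ^{k-1}$, where $g_k$ is now the weight of a $k$-valent vertex. The master equations are then
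$$
W_{n,n-1}=1,\qquad W_{n-1,n-1}=0\qquad(n\ge0).\tag{6.5}
$$
Define $P$ by Eq. (4.3) and $\Gamma(n;t)$ by the right-hand side of Eq. (4.4). Up to a shift of heights by $1$, its coefficients are the conserved quantities of Ref. [3].

Eq. (3.1) acquires a term $S_aX_{a,b}$ on the left and a term $S_bX_{a,b}$ on the right, while Eq. (3.4) acquires a term $tS_b\psi_b$. Eq. (4.6) still holds, its case $c=d$ being now the second equation in (6.5). In the computation (4.7), the four parentheses acquire the terms $S_b\phi_b$, $S_bP_{a,b}$, $S_aP_{a,b}$ and $S_a\psi_a$ respectively. Nothing else changes, and again $\Gamma(n;t)=\Gamma(0;t)$.

For the power series solution with $R_{-1}=0$, this common value is $M(t)=\sum_\ell M_\ell t^\ell$ with $M_\ell=Z_{-1,-1}(\ell)$. Eq. (5.4) now gives
$$
M_{\ell+1}=\sum_{k\ge1}g_kM_{\ell+k-1}+\sum_{p=0}^{\ell-1}M_p\,M_{\ell-1-p}\qquad(\ell\ge0).\tag{6.6}
$$
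By the argument of Sect. 5.1, this equation and $M_0=1$ characterize the generating functions for $\ell$-leg diagrams with arbitrary valences.

## 7. Conclusion

Both parts of the theorem of Ref. [2] are contained in the eigenvector equation $P\psi=tM(t)\,\psi$. Its component at height $n-2$ is the conservation law $\Gamma(n;t)=M(t)$, and its component at height $-1$ is also Tutte's equation. The master equation enters only through Eq. (4.6), which ensures that the triangular matrix $P$ still commutes with $Q$ at the relevant heights.

The argument is algebraic, and does not provide the term-by-term interpretation of $\Gamma_{2i}(n)$ found in Refs. [3,4]. It would be interesting to see whether the identity (6.2) has a similar interpretation.
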